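\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Bcap}{\operatorname{cap}}

\begin{document}
\title{Necessary and sufficient conditions for the existence of solutions\\ to the fractional $q$-Laplace heat equation\\ with a singular inhomogeneous term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the nonnegative space-time measures $\sigma$ for which the equation
$\partial_tu+(-\Delta)^s_qu=\kappa u^p+\sigma$ is solvable, locally or globally in time.
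Here $0<s\le1$, $q>2N/(N+s)$, and $p>\max\{1,q-1\}$, so that the fractional semilinear heat equation and the degenerate and singular $q$-Laplace equations are all included.
Up to constants, solvability is equivalent to a testing condition for a maximal function built on intrinsic cylinders.
For the Cauchy problem with a time-independent inhomogeneous term, the condition reduces to two inequalities for Bessel capacities.
This gives a parabolic counterpart of the theorem of Phuc and Verbitsky on quasilinear equations of Lane--Emden type.
\end{abstract}

\section{Introduction}
Our subject is the existence of nonnegative solutions to the problem
\begin{equation}\tag{P}\label{P}
\begin{cases}
\partial_tu+(-\Delta)^s_qu=\kappa u^p+\sigma, & x\in\R^N,\ t<T,\\
u=0, & x\in\R^N,\ t<0,
\end{cases}
\end{equation}
where $N\ge1$, $\kappa>0$, and $\sigma$ is a nonnegative Radon measure on $\R^N\times[0,\infty)$. Throughout the paper we assume that
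\begin{equation}\label{range}
0<s\le1,\qquad q>\frac{2N}{N+s},\qquad p>\max\{1,q-1\}.
\end{equation}
The operator $(-\Delta)^1_qu=-\operatorname{div}(|\nabla u|^{q-2}\nabla u)$ is the $q$-Laplacian, and $(-\Delta)^s_q$ with $s<1$ is its fractional version. The order and the degree of homogeneity of the operator are
$$
\theta:=sq,\qquad m:=q-1.
$$
The condition on $q$ reads $m+\theta/N>1$, which is the usual range for equations with measure data.
For $\kappa=1$ and $\sigma=\nu\otimes\delta_0+\mu\otimes dt$, problem~\eqref{P} is the Cauchy problem
\begin{equation}\tag{C}\label{C}
\partial_tu+(-\Delta)^s_qu=u^p+\mu\quad\mbox{in }\R^N\times(0,T),\qquad u(\cdot,0)=\nu,
\end{equation}
with nonnegative Radon measures $\mu$ and $\nu$ on $\R^N$. For $q=2$ this is the fractional semilinear heat equation with an inhomogeneous term.

We treat local and nonlocal operators together. If $s=1$, let $X:=\R^N$, $d\pi:=dx$, and $Dv:=\nabla v$. If $s<1$, let
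$$
X:=\R^N\times\R^N,\qquad d\pi:=\frac{c_{N,s}\,dx\,dy}{|x-y|^N},\qquad Dv(x,y):=\frac{v(x)-v(y)}{|x-y|^s},
$$
where $c_{N,s}>0$ is chosen so that $(-\Delta)^s_2=(-\Delta)^s$. The operator $(-\Delta)^s_q$ is given by the form
$$
\E(v,\varphi):=\int_X|Dv|^{q-2}Dv\cdot D\varphi\,d\pi .
$$

\begin{definition}\label{def}
Let $T\in(0,\infty]$, and let $u\in L^p_{\rm loc}(\R^N\times(-\infty,T))$ be nonnegative and vanish for $t<0$. We call $u$ a solution to problem~\eqref{P} in $\R^N\times[0,T)$ if the following hold.
\begin{itemize}
\item[(i)] For each $k>0$, the truncation $u_k:=\min\{u,k\}$ lies in $L^q_{\rm loc}(-\infty,T;W^{s,q}_{\rm loc})$ and is a weak supersolution, that is,
$-\iint u_k\partial_t\varphi+\int\E(u_k,\varphi)\,dt\ge0$ for nonnegative $\varphi\in C_0^\infty(\R^N\times(-\infty,T))$.
\item[(ii)] For each $\varphi\in C_0^\infty(\R^N\times(-\infty,T))$, the function $|Du|^{q-1}|D\varphi|$ is integrable with respect to $d\pi\,dt$, and
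$$
-\iint u\,\partial_t\varphi\,dx\,dt+\int\E(u,\varphi)\,dt=\kappa\iint u^p\varphi\,dx\,dt+\int\varphi\,d\sigma .
$$
If $s=1$, then $\nabla u$ means the pointwise limit of $\nabla u_k$ as $k\to\infty$.
\end{itemize}
\end{definition}
Condition (i) is the familiar property of $q$-superparabolic functions (see \cite{KL}).

Our starting point is the work of Ishige, Kawakami, and Takada \cite{IKT} on the case $q=2$. Their sufficient conditions, which are formulated in uniformly local Zygmund and weak Lebesgue spaces, and the necessary conditions of Hisa, Ishige, and Takahashi \cite{HIT} can be restated for $\mu\ge0$ as follows.

\begin{theorem}[\cite{HIT,IKT}]\label{known}
Let $q=2$, $\nu=0$, $N>\theta$, and $p\ge p_*:=N/(N-\theta)$. Set
$$
\phi(v):=[\log(e+1/v)]^{1-\frac N\theta}\quad\mbox{if }p=p_*,\qquad
\phi(v):=v^{1-\frac{\theta p}{N(p-1)}}\quad\mbox{if }p>p_*.
$$
\begin{itemize}
\item[\rm(1)] If problem~\eqref{C} has a nonnegative solution in $\R^N\times[0,1)$, then $\mu(B)\le C\phi(|B|)$ for all balls $B$ of radius less than one.
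\item[\rm(2)] There is $\varepsilon>0$ such that problem~\eqref{C} has a solution in $\R^N\times[0,1)$ whenever $\mu(E)\le\varepsilon\phi(|E|)$ for all Borel subsets $E$ of unit balls.
\end{itemize}
\end{theorem}

The two conditions agree up to constants for radially decreasing functions, but not in general. For instance, the second one excludes all singular measures.

For $q=2$, a gap of this kind can be closed by linear potential theory. We refer to Baras and Pierre \cite{BP}, Kalton and Verbitsky \cite{KV}, and, for $s=1$, Nguyen \cite{Ng} and Diebou and Phuc \cite{DP}. For $q\ne2$ neither the Duhamel formula nor duality is available. Phuc and Verbitsky \cite{PV} nevertheless characterized the admissible data of the stationary equation $-\Delta_qu=u^p+\mu$; see \cite{NOS} for $s<1$.

Much less is known about the evolution problem with $q\neq2$. Bidaut-V\'eron and Nguyen \cite{BN} gave sufficient conditions when $s=1$ and $\sigma$ is dominated by a time-independent measure. Initial data were studied by Zhao \cite{Zh}. For the related porous medium equation, Ishige, Miyake, and Sato \cite{IMS} obtained necessary conditions and sufficient conditions of Morrey type. We are not aware of a condition that is both necessary and sufficient in the range \eqref{range} with $q\neq2$, even for $s=1$ and $\mu=0$. In this paper we give such a condition for all exponents in \eqref{range} and all measures~$\sigma$.

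\subsection{Intrinsic cylinders}
For $z=(x,t)\in\R^{N+1}$ and $r,\lambda>0$, set
$$
Q_{r,\lambda}(z):=B(x,r)\times(t-r^\theta\lambda^{1-m},\,t+r^\theta\lambda^{1-m}).
$$
The half-height is the time that a solution of size $\lambda$ needs to diffuse over the distance $r$. For a measure $\omega$ on $\R^{N+1}$, define
$$
M\omega(z):=\sup\bigl\{\lambda>0:\ \omega(Q_{r,\lambda}(z))>\lambda r^N\mbox{ for some }r>0\bigr\},
$$
with $\sup\emptyset=0$. This function is lower semicontinuous. For $q=2$ it is the parabolic fractional maximal function. For $q\neq2$ the shape of the cylinders depends on the value that is being computed.

We write $\sigma_E$ for the restriction of $\sigma$ to $E$. For $T\in(0,\infty]$, set
$$
\|\sigma\|_T:=\sup_Q\frac1{\sigma(Q)}\int_0^T\!\!\int_{\R^N}(M\sigma_Q)^p\,dx\,dt .
$$
The supremum runs over all $Q=B\times I$ with $\sigma(Q)>0$, where $B$ is an open ball and $I\subset[0,T)$ is a bounded interval. The quantity $\|\sigma\|_T$ is nondecreasing in $T$, and it tends to $\|\sigma\|_\infty$ as $T\to\infty$.

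\subsection{Main results}
The constants in the following theorems depend only on $N$, $s$, $q$, and $p$.

\begin{theorem}\label{nec}
There is $C_*>0$ with the following property. If problem~\eqref{P} has a solution in $\R^N\times[0,2T)$, where $T\in(0,\infty]$, then
$$
\kappa\int_0^T\!\!\int_{\R^N}(M\sigma_E)^p\,dx\,dt\le C_*\sigma(E)
$$
for all Borel sets $E\subset\R^N\times[0,T)$. In particular, $\kappa\|\sigma\|_T\le C_*$.
\end{theorem}

\begin{theorem}\label{suf}
There is $\varepsilon_*>0$ with the following property. If $\kappa\|\sigma\|_T\le\varepsilon_*$ for some $T\in(0,\infty]$, then problem~\eqref{P} has a solution in $\R^N\times[0,T)$.
\end{theorem}

An immediate consequence is:

\begin{corollary}
Problem~\eqref{P} has a local-in-time solution for some $\kappa>0$ if and only if $\|\sigma\|_T<\infty$ for some $T>0$. It has a global-in-time solution for some $\kappa>0$ if and only if $\|\sigma\|_\infty<\infty$. In that case the supremum of these $\kappa$ lies between $\varepsilon_*/\|\sigma\|_\infty$ and $C_*/\|\sigma\|_\infty$.
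\end{corollary}

For problem~\eqref{C} the criterion takes a classical form. Let $\Bcap_{\alpha,\beta}$ be the Bessel capacity of order $\alpha$ and exponent $\beta$ (see \cite{AH}), and let $\Bcap^R_{\alpha,\beta}(K):=R^{N-\alpha\beta}\Bcap_{\alpha,\beta}(R^{-1}K)$. Primes denote conjugate exponents. With
$$
p_1:=p-m+1,\qquad R:=T^{\frac{p-m}{\theta(p-1)}},
$$
we set
$$
{\mathcal C}_T(\nu,\mu):=\sup_K\frac{\nu(K)}{\Bcap^R_{\theta/p_1,\,p_1'}(K)}+\sup_K\frac{\mu(K)}{\Bcap^R_{\theta,\,(p/m)'}(K)},
\qquad {\mathcal C}_\infty:=\sup_{T>0}{\mathcal C}_T .
$$
Here $K$ runs over the compact subsets of $\R^N$, and $0/0:=0$.

\begin{theorem}\label{cauchy}
There are $C,\varepsilon>0$ such that the following hold for all $T\in(0,\infty]$.
\begin{itemize}
\item[\rm(1)] If problem~\eqref{C} has a solution in $\R^N\times[0,T)$, then ${\mathcal C}_T(\nu,\mu)\le C$.
\item[\rm(2)] If ${\mathcal C}_T(\nu,\mu)\le\varepsilon$, then problem~\eqref{C} has a solution in $\R^N\times[0,T)$.
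\end{itemize}
\end{theorem}

\begin{remark}
(a) Let $N>\theta$ and $p\ge p_*:=mN/(N-\theta)$, and define $\phi$ as in Theorem~\ref{known}, with $p-m$ in place of $p-1$. Standard estimates (see \cite{AH}) give $\Bcap_{\theta,(p/m)'}(K)\ge c\phi(|K|)$ for subsets $K$ of unit balls, and the two sides are comparable when $K$ is a ball. Hence Theorem~\ref{cauchy} contains both parts of Theorem~\ref{known} and extends them to all $q$ in \eqref{range}.

(b) Suppose that $d:=N-\theta p/(p-m)>0$. An Ahlfors $d$-regular measure $\mu$ satisfies the condition on balls, but its support has capacity zero. So no positive multiple of $\mu$ is admissible. Small multiples of Ahlfors regular measures of any larger dimension are admissible locally in time. The same holds for $\nu$ with $d=N-\theta/(p-m)$.

(c) For $q=2$ the content of Theorems~\ref{nec}--\ref{cauchy} is essentially within the scope of the linear theory cited above. The main new case is $q\ne2$. We do not determine the best constants, and we do not treat signed data or $q\le2N/(N+s)$.
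\end{remark}

We outline the proofs. For Theorem~\ref{suf} we bound solutions pointwise by an iteration of Kilpel\"ainen--Mal\'y type \cite{KM}. Estimates of this kind are known for the parabolic $q$-Laplacian \cite{LSS} and for the porous medium equation \cite{BDG}. Our estimate is less precise: the geometry is frozen at one level $\lambda$, and the densities enter with a small power. This allows one short proof for degenerate, singular, and nonlocal operators. Nothing is lost in $L^p$, by a version of the good-$\lambda$ inequality of Muckenhoupt and Wheeden \cite{MW} in which the geometry changes with $\lambda$. The solution is then found by monotone iteration below a potential, as in \cite{KV,PV}.

For Theorem~\ref{nec}, testing with negative powers of $u$ (see e.g.\ \cite{MP}) shows that $u$ is large near every cylinder on which $\kappa u^p+\sigma$ is concentrated. The difficulty is to pass from this measure to the smaller measure $\sigma_E$, since the two have different intrinsic geometries. We resolve it by a covering argument across all levels. It combines maximal intrinsic cylinders, in the spirit of \cite{KLe}, with the selection of doubling cylinders, as in \cite{To}.

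Section~2 collects elementary facts. Section~3 contains the pointwise estimate and a compactness result. Theorems~\ref{nec}, \ref{suf}, and \ref{cauchy} are proved in Sections~4, 5, and 6, respectively.

\section{Preliminaries}
The letters $C$ and $c$ stand for positive constants that depend only on $N$, $s$, $q$, $p$ and on the cut-off functions in use. All measures are nonnegative, and we identify functions with measures.

By \eqref{range} we can fix $a\in(0,\min\{1,m\})$ so small that
$$
p_0:=(1+a)\max\{1,m\}<\min\{p,\ m+\theta/N-a\}.
$$
Next we fix $\ell>1$ with $\ell p_0<m+\theta/N-a$. Then $\ell<1+\theta/N$, and we can fix $\gamma\in(0,1)$ with
\begin{equation}\label{gamma}
1+\frac\theta N-\gamma\Bigl(q+\frac{2\theta}N\Bigr)>\ell .
\end{equation}
We also set $\Sigma:=\R^N\times[0,1)$ and $\zeta:=1-N(1-m)_+/\theta\in(0,1]$.

\subsection{Geometry and scaling}
The cylinder $Q=Q_{r,\lambda}(z)$ is the ball of radius $r$ for the quasi-norm
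$d_\lambda(x,t):=\max\{|x|,(\lambda^{m-1}|t|)^{1/\theta}\}$, and we write $\rho Q:=Q_{\rho r,\lambda}(z)$. With $L:=\max\{2,2^{1/\theta}\}$ we have
$$
d_\lambda(z+z')\le L\max\{d_\lambda(z),d_\lambda(z')\}.
$$
Put $\Gamma:=4L^2$. Vitali's lemma takes the following form: for fixed $\lambda$, a family of cylinders with bounded radii has a disjoint subfamily $\{Q_i\}$ such that the $\Gamma Q_i$ cover the family. For $z\in\overline\Sigma$ we have
\begin{equation}\label{vol}
|Q_{r,\lambda}(z)\cap\Sigma|\asymp r^N\min\{1,r^\theta\lambda^{1-m}\}.
\end{equation}

Define the density
$$
\Theta_\lambda\omega(z,r):=\frac{\omega(Q_{r,\lambda}(z))}{\lambda r^N}.
$$
If $\lambda'\ge\lambda$ and $b:=(\lambda'/\lambda)^{(1-m)_+/\theta}$, then
\begin{equation}\label{level}
Q_{r,\lambda'}(z)\subset Q_{br,\lambda}(z),\qquad
\Theta_{\lambda'}\omega(z,r)\le(\lambda/\lambda')^\zeta\,\Theta_\lambda\omega(z,br).
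\end{equation}
Consequently, for $0<\delta\le1\le A$,
\begin{equation}\label{MTheta}
\begin{split}
\sup_r\Theta_\lambda\omega(z,r)>\delta&\ \Longrightarrow\ M\omega(z)\ge\delta^{1/\zeta}\lambda,\\
M\omega(z)>A^{1/\zeta}\lambda&\ \Longrightarrow\ \sup_r\Theta_\lambda\omega(z,r)>A .
\end{split}
\end{equation}
In particular, $M(\omega_1+\omega_2)\le C(M\omega_1+M\omega_2)$. Vitali's lemma and \eqref{vol} give
\begin{equation}\label{weak}
\bigl|\{z\in\Sigma:\ \sup_r\Theta_\lambda\omega(z,r)>1\}\bigr|\le C\lambda^{-1}\omega(\R^{N+1}).
\end{equation}

Let $\lambda,R>0$ and $\tau:=R^\theta\lambda^{1-m}$. The transformation
\begin{equation}\label{scale}
\begin{split}
&\tilde u(x,t):=\lambda^{-1}u(Rx,\tau t),\qquad \tilde\kappa:=\kappa\tau\lambda^{p-1},\\
&\tilde\sigma(E):=\lambda^{-1}R^{-N}\sigma\bigl(\{(Rx,\tau t):(x,t)\in E\}\bigr)
\end{split}
\end{equation}
preserves problem~\eqref{P}. Moreover, $M\tilde\sigma(x,t)=\lambda^{-1}M\sigma(Rx,\tau t)$, and hence $\tilde\kappa\|\tilde\sigma\|_{T/\tau}=\kappa\|\sigma\|_T$. So for $T<\infty$ we may assume that $T=1$ and give $\kappa$ any value we like.

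For $\lambda\ge1$, set $r_\lambda:=\lambda^{-(p-m)/\theta}$ and $R_\lambda:=\lambda^{(m-1)/\theta}\ge r_\lambda$. The cylinders $Q_{r_\lambda,\lambda}$ have half-height $\lambda^{1-p}\le1$, and they decrease as $\lambda$ increases. We define a Morrey norm and a potential by
$$
[\omega]:=\sup_{\lambda\ge1,\ z}\Theta_\lambda\omega(z,r_\lambda),\qquad
J_\lambda\omega(z):=\int_0^{r_\lambda}\Theta_\lambda\omega(z,r)^\gamma\,\frac{dr}r .
$$
Both are subadditive in $\omega$. Since $br_{\lambda'}\le r_\lambda$ in \eqref{level}, we have
\begin{equation}\label{Jlevel}
J_{\lambda'}\omega\le(\lambda/\lambda')^{\gamma\zeta}J_\lambda\omega,\qquad\lambda'\ge\lambda\ge1 .
\end{equation}

\begin{lemma}\label{morrey}
Let $\omega$ be concentrated on $\R^N\times[0,2]$. Then, for all $\lambda\ge1$ and $z\in\R^{N+1}$,
$$
\sup_{r\ge r_\lambda}\Theta_\lambda\omega(z,r)\le C[\omega],\qquad
\int_{r_\lambda}^{R_\lambda}\Theta_\lambda\omega(z,r)^\gamma\,\frac{dr}r\le C[\omega]^\gamma .
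$$
\end{lemma}
\begin{proof}
Let $\xi:=(r/r_\lambda)^\theta\ge1$. The half-height of $Q_{r,\lambda}$ is $\xi\lambda^{1-p}$. Put
$$
\tau:=\min\{1,\xi\lambda^{1-p}\},\qquad \lambda_1:=\max\{r^{-\frac{\theta}{p-m}},\tau^{-\frac1{p-1}}\}\ge1 .
$$
The part of $Q_{r,\lambda}(z)$ in $\R^N\times[0,2]$ is covered by $C(r/r_{\lambda_1})^N\tau\lambda_1^{p-1}$ translates of $Q_{r_{\lambda_1},\lambda_1}$. Hence
$$
\Theta_\lambda\omega(z,r)\le C[\omega]\,\tau\lambda_1^p\lambda^{-1}
\le C[\omega]\max\bigl\{\xi^{-\frac m{p-m}},\ \lambda^{-1}\tau^{-\frac1{p-1}}\bigr\}.
$$
The last entry equals $\xi^{-1/(p-1)}$ if $r\le R_\lambda$, and $\lambda^{-1}$ otherwise. Both assertions follow.
\end{proof}

\subsection{Elementary inequalities}
For a function $w$ on $\R^N$, define $\widehat w$ on $X$ by $\widehat w:=w$ if $s=1$ and $\widehat w(x,y):=\max\{w(x),w(y)\}$ if $s<1$. Put $W(x):=(1+|x|)^{-N-\theta}$. For $\eta\in C_0^\infty(\R^N)$ and $w\ge0$ we have
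\begin{equation}\label{tail}
\int_X\widehat w\,|D\eta|^q\,d\pi\le C\int_{\R^N}wW\,dx .
\end{equation}

\begin{lemma}\label{alg}
Let $w,\eta\ge0$. The following inequalities hold pointwise on $X$.
\begin{itemize}
\item[\rm(1)] If $g(\xi)=1-(1+\xi)^{-a}$ or $g(\xi)=-(1+\xi)^{-a}$, then
\begin{align*}
|Dw|^{q-2}Dw\cdot D(\eta^qg(w))&\ge\frac a2\,\widehat\eta^{\,q}(1+\widehat w)^{-1-a}|Dw|^q\\
&\qquad-C\,\widehat{|g(w)|}^{\,q}(1+\widehat w)^{(1+a)m}|D\eta|^q .
\end{align*}
\item[\rm(2)] If $v=\phi(w)$, where $\phi$ is $1$-Lipschitz and constant on $[h,\infty)$, then
$$
|Dv|^q\le C(1+h)^{1+a}(1+\widehat w)^{-1-a}|Dw|^q .
$$
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $s<1$ and $w(x)\ge w(y)$. Then
$$
\eta(x)^qg(w(x))-\eta(y)^qg(w(y))\ge\widehat\eta^{\,q}\bigl(g(w(x))-g(w(y))\bigr)-q\,\widehat{|g(w)|}\,\widehat\eta^{\,q-1}|\eta(x)-\eta(y)|,
$$
and $g(w(x))-g(w(y))\ge a(1+\widehat w)^{-1-a}(w(x)-w(y))$ by concavity. Young's inequality gives the assertion. For $s=1$ we use the product rule instead.

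(2) This is clear if $\widehat w\le2h$ or $Dv=0$. Otherwise $s<1$ and the smaller value of $w$ is below $h$. Then $|Dv|\le(2h/\widehat w)|Dw|$, and we use $q>1+a$.
\end{proof}

We also need the Faber--Krahn inequality
\begin{equation}\label{FK}
\|v\|_{L^q}^q\le C|\{v\ne0\}|^{\frac\theta N}\int_X|Dv|^q\,d\pi .
\end{equation}
To see it, let $v_r$ be the mollification of $v$ at scale $r$. Then $\|v-v_r\|_{L^q}\le Cr^s\|Dv\|_{L^q(\pi)}$, while $\|v_r\|_{L^q(\{v\neq0\})}\le\frac12\|v\|_{L^q}$ if $r^N$ is a large multiple of $|\{v\ne0\}|$.

\subsection{Bounded solutions}
Let $f\in L^2\cap L^\infty(\R^N\times(0,T))$ be nonnegative, where $T<\infty$. The functional $v\mapsto q^{-1}\int_X|Dv|^q\,d\pi$ is convex and lower semicontinuous on $L^2(\R^N)$. By \cite[Theorem~3.6]{Br} there is a unique $u\in W^{1,2}(0,T;L^2)$ with $u(0)=0$ and $Du\in L^\infty(0,T;L^q(\pi))$ such that, for a.a.~$t$,
\begin{equation}\label{strong}
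\int_{\R^N}\varphi\,\partial_tu\,dx+\E(u,\varphi)=\int_{\R^N}f\varphi\,dx
\qquad\mbox{for all }\varphi\in L^2\mbox{ with }D\varphi\in L^q(\pi).
\end{equation}
We write $u=S[f]$ and extend $u$ and $f$ by zero to $t<0$. Testing with positive parts of differences shows that $S$ preserves order and that $0\le S[f]\le t\|f\|_{L^\infty}$.

Put $\Psi(\xi):=\xi+\xi^{p_0}$. Let $g(\xi)=1-(1+\xi)^{-a}$ and $G(\xi):=\int_0^\xi g$, so that $c\min\{\xi,\xi^2\}\le G(\xi)\le\xi$. Take $k\ge0$, $w:=(u-k)_+$, and $\eta\in C_0^\infty(\R^N)$ with $0\le\eta\le1$. We test \eqref{strong} with $\eta^qg(w)$. We have $\E(u,\eta^qg(w))\ge\E(w,\eta^qg(w))$ and $g(\xi)^q(1+\xi)^{(1+a)m}\le C\Psi(\xi)$. Hence Lemma~\ref{alg}~(1) and \eqref{tail} yield
\begin{equation}\label{energy}
\frac d{dt}\int\eta^qG(w)\,dx+\frac a2\int_X\widehat\eta^{\,q}(1+\widehat w)^{-1-a}|Dw|^q\,d\pi
\le\int\eta^qf\,dx+C\int\Psi(w)W\,dx .
\end{equation}

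\section{Pointwise estimates of $S[f]$}
The aim of this section is the following proposition.

\begin{proposition}\label{pointwise}
There is $\varepsilon_0>0$ such that, if $f\in L^2\cap L^\infty(\Sigma)$ is nonnegative and $[f]\le\varepsilon_0$, then $u=S[f]$ has the following properties.
\begin{itemize}
\item[\rm(1)] $\int_0^1\int_{B(x,1)}u^{\ell p_0}\,dy\,dt\le C$ for all $x\in\R^N$.
\item[\rm(2)] For each $\lambda\ge1$, we have $u\le\lambda$ a.e.~in $\{z\in\Sigma:J_\lambda f(z)\le\varepsilon_0\}$.
\end{itemize}
\end{proposition}

We first prove an estimate of De Giorgi type. Write $Q^-_r:=B(0,r)\times(-r^\theta,0)$.

\begin{lemma}\label{DG}
Let $u$ be a time translate of a bounded solution as in Section~{\rm 2.3}, defined for $t<0$, with right-hand side $f$. For $k\ge0$, set $w:=(u-k)_+$ and
$$
F:=\iint_{Q_1^-}f\,dx\,dt+\int_{-1}^0\int_{\R^N}\Psi(w)W\,dx\,dt .
$$
Then
$$
\iint_{Q^-_{1/2}\cap\{w>\delta\}}\Psi(w)^\ell\,dx\,dt\le CF^{1+\frac\theta N}\delta^{-q-\frac{2\theta}N},\qquad0<\delta\le1 .
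$$
\end{lemma}
\begin{proof}
Let $I:=(-2^{-\theta},0)$, and let $\eta$ be a cut-off function in $B(0,1)$ with $\eta=1$ on $B(0,3/4)$. We multiply \eqref{energy} by a cut-off function in time and integrate. This gives
\begin{equation}\label{cacc}
\sup_{t\in I}\int_{B(0,3/4)}G(w)\,dx+\int_I\int_X\widehat\eta^{\,q}(1+\widehat w)^{-1-a}|Dw|^q\,d\pi\,dt\le CF .
\end{equation}
For $h>0$, set $v:=\min\{(w-h/2)_+,h/2\}$. Let $\eta_1$ be a cut-off function in $B(0,3/4)$ with $\eta_1=1$ on $B(0,1/2)$. We have
$$
|D(\eta_1v)|\le\widehat\eta\,|Dv|+\widehat v\,|D\eta_1|,\qquad v^q\le(1+h)^{1+a}\Psi(w).
$$
So Lemma~\ref{alg}~(2), \eqref{tail}, and \eqref{cacc} imply that
$$
\int_I\int_X|D(\eta_1v)|^q\,d\pi\,dt\le C(1+h)^{1+a}F,\qquad
\sup_{t\in I}|\{\eta_1v(\cdot,t)\ne0\}|\le\frac{CF}{\min\{h,h^2\}} .
$$
Since $\eta_1v=h/2$ on $Q^-_{1/2}\cap\{w>h\}$, it follows from \eqref{FK} that
$$
|Q^-_{1/2}\cap\{w>h\}|\le CF^{1+\frac\theta N}\times
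\begin{cases}h^{-q-2\theta/N},&h\le1,\\ h^{-(m+\theta/N-a)},&h\ge1.\end{cases}
$$
We use this for $h=\delta$ and $h=1,2,4,\dots$. As $\ell p_0<m+\theta/N-a$, the lemma follows by summation.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pointwise}]
Fix $\lambda\ge1$ and $z_0=(x_0,t_0)$ with $0<t_0\le1$. Put
$$
\tilde u(x,t):=\lambda^{-1}u(x_0+R_\lambda x,t_0+t),
$$
and let $\tilde f$ be the corresponding right-hand side. Then $\tilde u=0$ for $t\le-1$. For $j\in{\mathbb Z}$, put $\rho_j:=2^{-j}$ and
$$
\Theta_j:=\rho_j^{-N}\iint_{Q^-_{\rho_j}}\tilde f\,dx\,dt\le\Theta_\lambda f(z_0,\rho_jR_\lambda).
$$
Let $\varepsilon>0$ be a small constant. If $\varepsilon_0$ is small in terms of $\varepsilon$, then Lemma~\ref{morrey} shows that $\Theta_j\le\varepsilon$ for $j\le0$. If in addition $J_\lambda f(z_0)\le\varepsilon_0$, it also shows that $\sum_{j\ge1}\Theta_j^\gamma\le\varepsilon^\gamma$. We assume both bounds for the moment.

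Let $\beta:=\theta/(2\ell')$. Define $H_j:=\varepsilon$ for $j\le0$ and $H_j:=2^{-\beta}H_{j-1}+\Theta_j$ for $j\ge1$. Then
$$
\Theta_j\le H_j,\qquad H_i\le2^{\beta(j-i)}H_j\ \ (i\le j),\qquad\sum_{j\ge0}H_j^\gamma\le C\varepsilon^\gamma .
$$
Let $j_0$ be the least integer with $2^{\ell-j_0\theta}\le\varepsilon^\ell/2$. Set $k_j:=0$ for $j\le-j_0$ and $k_{j+1}:=k_j+H_j^\gamma$ for $j\ge-j_0$. Since $j_0\le C|\log\varepsilon|$, we have $k_j\le C\varepsilon^\gamma|\log\varepsilon|\le1$. We claim that
\begin{equation}\label{KM}
Y_j:=\biggl(\frac1{|Q^-_{\rho_j}|}\iint_{Q^-_{\rho_j}}\Psi((\tilde u-k_j)_+)^\ell\,dx\,dt\biggr)^{1/\ell}\le H_j,\qquad j\in{\mathbb Z}.
\end{equation}
This is true for all sufficiently negative $j$, because $\tilde u$ is bounded and vanishes for $t\le-1$.

Suppose that \eqref{KM} holds for all indices up to $j$. We apply Lemma~\ref{DG} to $\tilde u(\rho_jx,\rho_j^\theta t)$ with $k=k_j$ and $\delta=H_j^\gamma$. We split $\R^N$ into dyadic annuli and use H\"older's inequality and $k_i\le k_j$ to get
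\begin{align*}
F&\le\Theta_j+C\sum_{i\le j}\rho_i^{-N-\theta}\int_{-\rho_j^\theta}^0\int_{B(0,\rho_i)}\Psi((\tilde u-k_i)_+)\,dx\,dt\\
&\le\Theta_j+C\sum_{i\le j}2^{-2\beta(j-i)}Y_i\le CH_j .
\end{align*}
By \eqref{gamma} and the smallness of $H_j\le C\varepsilon$, we obtain
$$
\frac1{|Q^-_{\rho_{j+1}}|}\iint_{Q^-_{\rho_{j+1}}\cap\{\tilde u>k_j+H_j^\gamma\}}\Psi((\tilde u-k_j)_+)^\ell
\le CH_j^{1+\frac\theta N-\gamma(q+\frac{2\theta}N)}\le\frac12H_{j+1}^\ell .
$$
For $j\ge-j_0$ this gives $Y_{j+1}\le H_{j+1}$. For $j<-j_0$ we must add the contribution of the set $\{0<\tilde u\le\varepsilon^\gamma\}$. This set lies in $\{t>-1\}$, and $\Psi(\tilde u)\le2$ on it. So it contributes at most $2^\ell\rho_{j+1}^{-\theta}\le2^{\ell-j_0\theta}\le H_{j+1}^\ell/2$. This proves \eqref{KM}.

The proof of \eqref{KM} for $j\le0$ used only the bound $\Theta_j\le\varepsilon$ for $j\le0$. With $\lambda=1$ and $t_0=1$, the case $j=0$ gives assertion~(1). Under the hypothesis of (2), it follows from \eqref{KM} that the mean of $(\tilde u-1)_+$ over $Q^-_{\rho_j}$ tends to zero as $j\to\infty$. Lebesgue's differentiation theorem for the quasi-norm $d_\lambda$ gives assertion~(2).
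\end{proof}

The next result allows us to pass to measure data. The argument for the gradients is of a standard kind (compare \cite{BDGO}).

\begin{proposition}\label{compact}
Let $f_n$ satisfy the assumptions of Proposition~{\rm\ref{pointwise}}, and suppose that $f_n\to\omega$ in the sense of distributions in $\R^N\times(-\infty,1)$. Then a subsequence of $u_n:=S[f_n]$ converges a.e.~and in $L^1_{\rm loc}(\overline\Sigma)$ to a function $u$. This function satisfies {\rm(i)} and {\rm(ii)} of Definition~{\rm\ref{def}} with $T=1$ and with $\omega$ in place of $\kappa u^p+\sigma$.
\end{proposition}
\begin{proof}
By Proposition~\ref{pointwise}~(1) and \eqref{energy} with $k=0$, for each cut-off function $\eta$ we have
\begin{equation}\label{unif}
\iint_\Sigma u_n^{\ell p_0}W\,dx\,dt+\int_0^1\!\!\int_X\widehat\eta^{\,q}(1+\widehat u_n)^{-1-a}|Du_n|^q\,d\pi\,dt\le C .
\end{equation}
Let $\varphi\in C_0^\infty(\R^{N+1})$, and take $\eta=1$ on the spatial projection of its support. For $A\subset X\times(0,1)$, two applications of H\"older's inequality, together with \eqref{tail} and \eqref{unif}, give
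\begin{equation}\label{flux}
\int_A|Du_n|^{q-1}|D\varphi|\le C\Bigl(\int_A(1+\widehat u_n)^{p_0}|D\varphi|^q\Bigr)^{\frac1q}\le C\Bigl(\int_A|D\varphi|^q\Bigr)^{\frac1{q\ell'}} .
\end{equation}

By Lemma~\ref{alg}~(2), the truncations $\min\{u_n,k\}$ are bounded in $L^q(0,1;W^{s,q}_{\rm loc})$ for each $k$. Together with \eqref{unif}, this shows that mollifications of $u_n$ in $x$ approximate $u_n$ in $L^1_{\rm loc}(\overline\Sigma)$ uniformly in $n$. For a fixed mollifier, these mollifications are bounded in $W^{1,1}_{\rm loc}(\overline\Sigma)$, by \eqref{strong} and \eqref{flux}. Hence a subsequence of $u_n$ converges in $L^1_{\rm loc}(\overline\Sigma)$ and a.e.~to some $u$.

If $s<1$, then $Du_n\to Du$ a.e. Let $s=1$. We test the difference of the equations for $u_n$ and $u_l$ with $\eta\max\{-\delta,\min\{u_n-u_l,\delta\}\}$. The time term is nonnegative, so \eqref{flux} gives
$$
\iint_{\{|u_n-u_l|<\delta\}}\eta\,\bigl(|\nabla u_n|^{q-2}\nabla u_n-|\nabla u_l|^{q-2}\nabla u_l\bigr)\cdot\nabla(u_n-u_l)\,dx\,dt\le C\delta .
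$$
The functions $|\nabla u_n|^{q-1}$ are bounded in $L^1_{\rm loc}(\overline\Sigma)$, and $u_n$ converges locally in measure. By strict monotonicity, $\nabla u_n$ is locally a Cauchy sequence in measure. The weak convergence of the truncations identifies its limit with $\nabla u$. So in both cases $Du_n\to Du$ a.e.~along a subsequence, and \eqref{flux} and Vitali's convergence theorem give (ii).

Finally, $\min\{u_n,k\}$ is a weak supersolution. Indeed, let $\varphi\ge0$ and test \eqref{strong} with $\varphi\min\{1,(k+\delta-u_n)_+/\delta\}$. The energy term is at most $\delta^{-1}\int_k^{k+\delta}\E(\min\{u_n,l\},\varphi)\,dl$, and we let $\delta\to0$. Since $|D\min\{u_n,k\}|\le|Du_n|$, the supersolution inequality passes to the limit by \eqref{flux}. This proves (i).
\end{proof}

\section{Proof of Theorem~\ref{nec}}
We first bound the right-hand side of the equation in terms of $u$.

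\begin{lemma}\label{mass}
Let $u$ be a solution to problem~\eqref{P} in $\R^N\times[0,T)$, and let $\omega:=\kappa u^p+\sigma$. Let $Q=Q_{r,\lambda}(z)$ be such that the closure of $2Q$ lies in $\{t<T\}$. Then, for $1\le\rho<\rho'\le2$,
$$
\frac{\omega(\rho Q)}{\lambda r^N}\le\frac C{(\rho'-\rho)^{C}}\,\frac1{|Q|}\iint_{\rho'Q}\Bigl(1+\frac u\lambda\Bigr)^{p_0}dx\,dt .
$$
\end{lemma}
\begin{proof}
By translation and \eqref{scale} we may assume that $z=0$ and $r=\lambda=1$. We denote by $Z$ any quantity of the form $C(\rho'-\rho)^{-C}\iint_{\rho'Q}(1+u)^{p_0}$. Let $\rho'':=(\rho+\rho')/2$. Take a cut-off function $\eta$ in $\rho''Q$ such that $\eta=1$ on $\rho Q$, $\eta^q$ is smooth, and the first derivatives of $\eta$ are at most $C/(\rho'-\rho)$.

Let $X':=B(0,\rho')$ if $s=1$ and $X':=B(0,\rho')\times B(0,\rho')$ if $s<1$. Suppose that $0\le v\le u$ and that $0\le\psi\le1$ is supported in $\rho''Q$. The contribution of $X\setminus X'$ to $\int\E(v,\psi)\,dt$ is then at most $Z$. Indeed, it vanishes if $s=1$, and for $s<1$ we use
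$$
|v(x)-v(y)|^{q-2}(v(x)-v(y))\le v(x)^m .
$$
Moreover, $\iint_{X'}(1+\widehat u)^{p_0}|D\eta|^q\,d\pi\,dt\le Z$.

After Steklov averaging, we may test the supersolution $v=u_k$ with $\psi=\eta^q(1+u_k)^{-a}$. The time term is $-(1-a)^{-1}\iint(1+u_k)^{1-a}\partial_t\eta^q$, which is at most $Z$. We apply Lemma~\ref{alg}~(1) on $X'$ and let $k\to\infty$. By Fatou's lemma,
$$
\iint_{X'}\widehat\eta^{\,q}(1+\widehat u)^{-1-a}|Du|^q\,d\pi\,dt\le Z .
$$
Now we test the equation with $\eta^q$. By Young's inequality,
\begin{align*}
\omega(\rho Q)&\le Z+q\iint_{X'}\widehat\eta^{\,q-1}|Du|^{q-1}|D\eta|\\
&\le Z+C\iint_{X'}\Bigl(\widehat\eta^{\,q}(1+\widehat u)^{-1-a}|Du|^q+(1+\widehat u)^{p_0}|D\eta|^q\Bigr)\le Z .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nec}]
The case $T=\infty$ follows from the case $T<\infty$ by monotone convergence. So we may assume that $T=\kappa=1$ and $\sigma(E)<\infty$. Let $\omega$ be the restriction of $u^p+\sigma$ to $\{t<3/2\}$. Then $\sigma_E\le\omega$.

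\medskip\noindent
\underline{Step 1.} We show that
\begin{equation}\label{necMorrey}
[\omega]\le C .
\end{equation}
Let $\lambda$ be larger than a suitable constant, and let $Q=Q_{r_\lambda,\lambda}(z)$ meet $\{t<3/2\}$. Then the closure of $2Q$ lies in $\{t<2\}$. Put $h(\rho):=(u^p+\sigma)(\rho Q)/(\lambda r_\lambda^N)$. Since $\lambda^p|Q|=c\lambda r_\lambda^N$ and $p_0<p$, Lemma~\ref{mass} and Young's inequality give
$$
h(\rho)\le\tfrac12h(\rho')+C(\rho'-\rho)^{-C},\qquad1\le\rho<\rho'\le2 .
$$
As $h(2)<\infty$, the usual iteration lemma \cite[Chapter~V, Lemma~3.1]{Gi} yields $h(1)\le C$. The remaining values of $\lambda\ge1$ are handled by covering with smaller cylinders. This proves \eqref{necMorrey}.

\medskip\noindent
\underline{Step 2.} By Lemmas~\ref{morrey} and \ref{mass} we can fix a constant $A\ge1$ with two properties:
\begin{itemize}
\item[(a)] $\Theta_\lambda\omega(z,r)\le A$ for $\lambda\ge1$ and $r\ge r_\lambda$;
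\item[(b)] if $P=Q_{R,\lambda}(z)$, $2P\subset\{t<3/2\}$, and $\Theta_\lambda\omega(z,R)>2^jA$ with $j\ge0$, then the mean of $(u/\lambda)^{p_0}$ over $2P$ is at least $2^j$.
\end{itemize}
Let $\Omega_\lambda:=\{z\in\Sigma:\sup_r\Theta_\lambda\sigma_E(z,r)>A\}$. By \eqref{MTheta} it suffices to prove that
$$
\sum_{\lambda\in2^{\mathbb Z}}\lambda^p|\Omega_\lambda|\le C\sigma(E).
$$
Fix $\lambda_0\ge1$ with $\Gamma^\theta\lambda_0^{1-p}<1/2$. By \eqref{weak} and $p>1$, the levels $\lambda<\lambda_0$ contribute at most $C\sigma(E)$. From now on $\lambda\in2^{\mathbb Z}$ and $\lambda\ge\lambda_0$.

We attach two cylinders to each pair $(z,\lambda)$ with $z\in\Omega_\lambda$. First we choose an almost maximal radius $r$, that is,
\begin{equation}\label{maximal}
\Theta_\lambda\sigma_E(z,r)>A,\qquad\Theta_\lambda\sigma_E(z,\rho)\le A\quad\mbox{for all }\rho\ge2r,
\end{equation}
and put $Q:=Q_{r,\lambda}(z)$. Next we fix $n>N$ with $(n-N)(p/p_0-1)>N$ and choose an integer $k\ge0$ that maximizes $\Gamma^{-kn}\omega(\Gamma^kQ)$. Such a $k$ exists by (a). Put $R:=\Gamma^kr$ and $P:=\Gamma^kQ$. Then
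$$
\omega(\Gamma P)\le\Gamma^n\omega(P),\qquad\Theta_\lambda\omega(z,R)>\Gamma^{k(n-N)}A .
$$
By (a) we have $R<r_\lambda$, and hence $\Gamma P\subset\{t<3/2\}$. Define the integer $j\ge0$ by $2^jA<\Theta_\lambda\omega(z,R)\le2^{j+1}A$. Then
\begin{equation}\label{jk}
2^{j+1}\ge\Gamma^{k(n-N)},\qquad\omega(\Gamma P)\le C2^j\lambda R^N\le C2^j\Gamma^{kN}\sigma_E(Q).
\end{equation}
Furthermore, (b) implies that
\begin{equation}\label{large}
|2P|\le2^{1-j}\lambda^{-p_0}\iint_{2P\cap\{u^{p_0}>2^{j-1}\lambda^{p_0}\}}u^{p_0}\,dx\,dt .
\end{equation}

\medskip\noindent
\underline{Step 3.} Let $n_k\le C(k+1)$ be an integer with $2^{\zeta n_k}\ge(2L^2\Gamma^k)^N$. We sort the pairs $(z,\lambda)$ into classes according to $k$, $j$, and the residue of $\log_2\lambda$ modulo $n_k$. Fix one class, and let $U$ be the union of its cylinders $2P$. We claim that
\begin{equation}\label{cover}
\omega(U)\le C2^j\Gamma^{kN}\sigma(E).
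\end{equation}

We select a disjoint family of cylinders $2P$ from the class. We go through the levels $\lambda$ in increasing order, and within each level through the dyadic ranges of $R$ in decreasing order. At each stage we add a maximal disjoint collection of cylinders that miss those already chosen.

Consider any pair $(z',\lambda')$ in the class, with associated $r'$, $R'$, $Q'$, $P'$. Then $2P'$ meets a selected cylinder $2P$, associated with a pair $(z,\lambda)$, such that either $\lambda=\lambda'$ and $R'\le2R$, or $\lambda'/\lambda\ge2^{n_k}$. Let $b$ be as in \eqref{level}. We show that $bR'\le2R$. In the first case $b=1$, and this is clear. In the second case, suppose that $bR'>2R$. Then \eqref{level} gives $d_\lambda(z-z')<2LbR'$, and so $Q'\subset Q_{\rho,\lambda}(z)$ with $\rho:=2L^2bR'\ge2r$. By \eqref{maximal},
$$
A\lambda'(r')^N<\sigma_E(Q')\le A\lambda\,(2L^2b\,\Gamma^kr')^N .
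$$
This means that $(\lambda'/\lambda)^\zeta<(2L^2\Gamma^k)^N$, contrary to the choice of $n_k$.

Thus $2P'\subset Q_{4R,\lambda}(z')$, and this cylinder meets $2P$. It follows that $2P'\subset\Gamma P$. So the selected cylinders $\Gamma P$ cover $U$. The corresponding cylinders $Q$ are disjoint, and \eqref{cover} follows from \eqref{jk}.

\medskip\noindent
\underline{Step 4.} Let $\Omega'_\lambda$ be the set of $z$ such that $(z,\lambda)$ belongs to the fixed class. We apply Vitali's lemma to the cylinders $2P$ of level $\lambda$ and use \eqref{large}. In terms of outer measure, this gives
$$
|\Omega'_\lambda|\le C2^{-j}\lambda^{-p_0}\iint_{U\cap\{u^{p_0}>2^{j-1}\lambda^{p_0}\}}u^{p_0}\,dx\,dt .
$$
We multiply by $\lambda^p$ and sum over $\lambda$. Since $p>p_0$ and $u^p\le\omega$ on $U$, it follows from \eqref{cover} that
$$
\sum_\lambda\lambda^p|\Omega'_\lambda|\le C2^{-jp/p_0}\iint_Uu^p\,dx\,dt\le C2^{-j(p/p_0-1)}\Gamma^{kN}\sigma(E).
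$$
Finally we sum over all classes. By the first inequality in \eqref{jk} and the choice of $n$,
$$
\sum_{\lambda\ge\lambda_0}\lambda^p|\Omega_\lambda|\le C\sum_{k\ge0}(k+1)\,\Gamma^{kN-k(n-N)(p/p_0-1)}\sigma(E)\le C\sigma(E).
$$
Theorem~\ref{nec} is proved.
\end{proof}

\section{Proof of Theorem~\ref{suf}}
We begin by comparing the potentials $J_\lambda$ with $M$. Put $A_0:=L^N+\log L+1$, and define $\Lambda>1$ by $\Lambda^{\gamma\zeta}=A_0$. Let ${\mathcal L}:=\{1,\Lambda,\Lambda^2,\dots\}$.

\begin{proposition}\label{wolff}
Let $\omega$ be a finite measure concentrated on a bounded subset of $\Sigma$. Then
$$
\sum_{\lambda\in{\mathcal L}}\lambda^p\,|\{z\in\Sigma:J_\lambda\omega(z)>1\}|\le C\omega(\Sigma)+C\iint_\Sigma(M\omega)^p\,dx\,dt .
$$
\end{proposition}
\begin{proof}
For $\lambda\ge1$ and $0<\delta\le1$, set
$$
G_\lambda:=\{z\in\Sigma:J_\lambda\omega(z)>1\},\qquad\Omega_\lambda:=\{z\in\Sigma:\sup_r\Theta_\lambda\omega(z,r)>\delta\}.
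$$
The set $G_\lambda$ is bounded and relatively open in $\Sigma$. We claim that
\begin{equation}\label{good}
|\{z\in\Sigma\setminus\Omega_\lambda:J_\lambda\omega(z)>A_0\}|\le C\delta^\gamma|G_\lambda| .
\end{equation}
For $z\in G_\lambda$, let $\rho(z)$ be the $d_\lambda$-distance from $z$ to $\Sigma\setminus G_\lambda$. By Vitali's lemma there are disjoint cylinders $Q_i=Q_{\rho_i,\lambda}(z_i)$, with $z_i\in G_\lambda$ and $\rho_i=\rho(z_i)$, such that the $\Gamma Q_i$ cover $G_\lambda$. We have $\sum_i|Q_i\cap\Sigma|\le|G_\lambda|$.

Fix $i$ such that $\Gamma Q_i\cap\Sigma\not\subset\Omega_\lambda$. Put $\rho_i^*:=L\Gamma\rho_i$ and $\hat\rho_i:=\min\{\rho_i^*,r_\lambda\}$. Choose $z_i'\in\Sigma\setminus G_\lambda$ with $d_\lambda(z_i-z_i')<2\rho_i$. For $z\in\Gamma Q_i$ and $r\ge\rho_i^*$ we have $Q_{r,\lambda}(z)\subset Q_{Lr,\lambda}(z_i')$. Hence, for $z\in(\Gamma Q_i\cap\Sigma)\setminus\Omega_\lambda$,
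$$
\int_{\hat\rho_i}^{r_\lambda}\Theta_\lambda\omega(z,r)^\gamma\,\frac{dr}r\le L^NJ_\lambda\omega(z_i')+\delta^\gamma\log L\le A_0-1 .
$$
Since $\Gamma Q_i\cap\Sigma$ contains a point outside $\Omega_\lambda$, we have $\omega(Q_{L\rho_i^*,\lambda}(z_i))\le C\delta\lambda\rho_i^N$. For $r\le\hat\rho_i$, Fubini's theorem, \eqref{vol}, and $r_\lambda^\theta\lambda^{1-m}\le1$ then give
$$
\int_{\Gamma Q_i}\Theta_\lambda\omega(z,r)\,dz\le C\delta\rho_i^Nr^\theta\lambda^{1-m}\le C\delta\,(r/\hat\rho_i)^\theta\,|Q_i\cap\Sigma| .
$$
By H\"older's inequality and \eqref{vol},
$$
\int_{\Gamma Q_i\cap\Sigma}\int_0^{\hat\rho_i}\Theta_\lambda\omega(z,r)^\gamma\,\frac{dr}r\,dz\le C\delta^\gamma|Q_i\cap\Sigma| .
$$
Chebyshev's inequality and summation over $i$ prove \eqref{good}.

By \eqref{Jlevel} we have $J_\lambda\omega>A_0$ on $G_{\Lambda\lambda}$. So \eqref{good} and \eqref{MTheta} imply that
$$
|G_{\Lambda\lambda}|\le C\delta^\gamma|G_\lambda|+|\{z\in\Sigma:M\omega(z)\ge\delta^{1/\zeta}\lambda\}| .
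$$
We fix $\delta$ with $C\Lambda^p\delta^\gamma\le1/2$, multiply by $(\Lambda\lambda)^p$, and sum over finite initial segments of ${\mathcal L}$. After absorption we obtain
$$
\sum_{\lambda\in{\mathcal L}}\lambda^p|G_\lambda|\le C|G_1|+C\iint_\Sigma(M\omega)^p\,dx\,dt .
$$
It remains to estimate $|G_1|$. We use $\Theta^\gamma\le y+y^{1-1/\gamma}\Theta$ with $y=\frac12\gamma\theta r^{\gamma\theta}$. This gives
$$
J_1\omega(z)\le\frac12+C\int_0^1r^{\gamma\theta-\theta}\,\Theta_1\omega(z,r)\,\frac{dr}r .
$$
As $\int\Theta_1\omega(z,r)\,dz=Cr^\theta\omega(\Sigma)$, Chebyshev's inequality yields $|G_1|\le C\omega(\Sigma)$.
\end{proof}

In the next two lemmas $\sigma$ is concentrated on $\Sigma$.

\begin{lemma}\label{small}
There is $\varepsilon_1\in(0,1]$ such that $\|\sigma\|_1\le\varepsilon_1$ implies $[\sigma]\le\min\{1,\varepsilon_0/2\}$.
\end{lemma}
\begin{proof}
Let $\lambda\ge1$ and $Q=Q_{r_\lambda,\lambda}(z)$. We may assume that $z\in\overline\Sigma$ and that $\Theta:=\Theta_\lambda\sigma(z,r_\lambda)>0$. Put $\delta:=\min\{\Theta,1\}$ and $\rho:=r_\lambda\max\{1,\Theta^{1/N}\}$, so that $\sigma(Q)=\delta\lambda\rho^N$. For $z'\in Q_{\rho,\lambda}(z)$ we have $\Theta_\lambda\sigma_Q(z',L\rho)=L^{-N}\delta$. Hence $M\sigma_Q(z')\ge c\delta^{1/\zeta}\lambda$ by \eqref{MTheta}. Since $|Q_{\rho,\lambda}(z)\cap\Sigma|\ge c\rho^N\lambda^{1-p}$, we get
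$$
c\,\delta^{p/\zeta}\lambda\rho^N\le\varepsilon_1\sigma(Q)=\varepsilon_1\delta\lambda\rho^N .
$$
As $p/\zeta>1$, the number $\delta$ is small when $\varepsilon_1$ is small. In that case $\Theta=\delta$.
\end{proof}

For $z\in\Sigma$, let $V(z)$ be the least $\lambda\in{\mathcal L}$ with $J_\lambda\sigma(z)\le2$, and let $V(z):=\infty$ if there is none. We set $V:=0$ outside $\Sigma$. The function $V$ will play the role of a supersolution.

\begin{lemma}\label{super}
Let $\|\sigma\|_1\le\varepsilon_1$. Then $[V^p]\le C$, and $J_{V(z)}(V^p)(z)\le C$ for all $z\in\Sigma$ with $V(z)<\infty$.
\end{lemma}
\begin{proof}
For every $\lambda_1\ge1$, the definition of $V$ gives
$$
V^p\le\Lambda^p\lambda_1^p+\Lambda^p\sum_{\lambda\in{\mathcal L},\ \lambda\ge\lambda_1}\lambda^p\chi_{\{J_\lambda\sigma>2\}}\quad\mbox{in }\Sigma .
$$
Let $Q$ be a cylinder, and put $E:=LQ\cap\Sigma$. Suppose that
\begin{equation}\label{far}
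J_\lambda(\sigma-\sigma_E)\le1\quad\mbox{in }Q\quad\mbox{for all }\lambda\ge\lambda_1 .
\end{equation}
Then $\{J_\lambda\sigma>2\}\cap Q\subset\{J_\lambda\sigma_E>1\}$ for these $\lambda$. So Proposition~\ref{wolff} and $\|\sigma\|_1\le1$ imply that
\begin{equation}\label{local}
\iint_QV^p\,dx\,dt\le C\lambda_1^p|Q|+C\sigma(LQ).
\end{equation}

First let $Q=Q_{r_{\lambda_1},\lambda_1}(z_0)$. For $z\in Q$ and $\lambda\ge\lambda_1$ we have $Q_{r_\lambda,\lambda}(z)\subset LQ$, so the left-hand side of \eqref{far} vanishes. Then \eqref{local} and Lemmas~\ref{morrey} and \ref{small} give $[V^p]\le C$.

Next let $z_0\in\Sigma$, $\lambda_0:=V(z_0)<\infty$, and $Q=Q_{r,\lambda_0}(z_0)$ with $r<r_{\lambda_0}$. By the definition of $V$ and Lemma~\ref{morrey},
\begin{equation}\label{centre}
\int_0^{Lr_{\lambda_0}}\Theta_{\lambda_0}\sigma(z_0,\rho)^\gamma\,\frac{d\rho}\rho\le C .
\end{equation}
Let $z\in Q$. If $Q_{\rho,\lambda_0}(z)\not\subset LQ$, then $\rho>r$, and therefore $Q_{\rho,\lambda_0}(z)\subset Q_{L\rho,\lambda_0}(z_0)$. Hence \eqref{centre} gives $J_{\lambda_0}(\sigma-\sigma_E)(z)\le C$. By \eqref{Jlevel}, condition \eqref{far} holds with $\lambda_1=C\lambda_0$. Now \eqref{local} reads
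$$
\Theta_{\lambda_0}(V^p)(z_0,r)\le C(r/r_{\lambda_0})^\theta+C\,\Theta_{\lambda_0}\sigma(z_0,Lr).
$$
We raise this to the power $\gamma$, integrate with respect to $dr/r$, and use \eqref{centre} again. This gives $J_{\lambda_0}(V^p)(z_0)\le C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{suf}]
\underline{Step 1.} We fix $A\in{\mathcal L}$ with $2A^{-\gamma\zeta}<\varepsilon_0/2$. Let $\kappa_0>0$ be a small constant, and put $\varepsilon_*:=\kappa_0\varepsilon_1$. Let $T<\infty$. By \eqref{scale} we may assume that $T=1$, $\kappa=\kappa_0$, and $\|\sigma\|_1\le\varepsilon_1$. We replace $\sigma$ by $\sigma_\Sigma$ and set
$$
\overline\omega:=\sigma+\kappa_0(AV)^p .
$$
By Lemmas~\ref{small} and \ref{super} and \eqref{Jlevel}, we can choose $\kappa_0$ so that
\begin{equation}\label{bar}
[\overline\omega]\le\varepsilon_0,\qquad J_{AV(z)}\overline\omega(z)<\varepsilon_0\quad\mbox{for a.a.~}z\in\Sigma .
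\end{equation}

\medskip\noindent
\underline{Step 2.} Let $\phi_n$ be mollifiers on $\R^{N+1}$ whose supports lie in $\{t>0\}$ and shrink to the origin. Let $B_n$ be balls that increase to $\R^N$. For a measure $\omega\le\overline\omega$, put $\omega_n:=\chi_{B_n\times(0,1)}\,\phi_n*\omega$. Then $[\omega_n]\le\varepsilon_0$, so Proposition~\ref{compact} applies to $S[\omega_n]$. We claim that every $L^1_{\rm loc}$ limit point $v$ of $S[\omega_n]$ satisfies
\begin{equation}\label{bound}
v\le AV\quad\mbox{a.e.~in }\Sigma .
\end{equation}
Fix $\lambda\in{\mathcal L}$. The function $\Theta_\lambda(\phi_n*\overline\omega)(\cdot,r)=\phi_n*\Theta_\lambda\overline\omega(\cdot,r)$ converges to $\Theta_\lambda\overline\omega(\cdot,r)$ in $L^1_{\rm loc}$. For $r\le r_\lambda$, its integral over a fixed compact set is $O(r^\theta)$, uniformly in $n$. By H\"older's inequality and dominated convergence, $J_\lambda(\phi_n*\overline\omega)\to J_\lambda\overline\omega$ in $L^1_{\rm loc}$. We pass to a subsequence along which this convergence holds a.e.~for all $\lambda\in{\mathcal L}$, and $S[\omega_n]\to v$ a.e. Since $J_\lambda\omega_n\le J_\lambda(\phi_n*\overline\omega)$, the bound \eqref{bound} follows from \eqref{bar} and Proposition~\ref{pointwise}~(2).

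\medskip\noindent
\underline{Step 3.} Put $u^0:=0$. Given $u^i\le AV$, let $\omega^i:=\sigma+\kappa_0(u^i)^p\le\overline\omega$. Let $u^{i+1}$ be the limit of $S[\omega^i_n]$ along a subsequence of the indices $n$ that were used to define $u^i$. By \eqref{bound} we have $u^{i+1}\le AV$. Since $S$ preserves order, induction shows that $u^i\le u^{i+1}$. As $V\in L^p_{\rm loc}$, the sequence $u^i$ converges in $L^p_{\rm loc}$ to a function $u\le AV$.

We choose $n_i\to\infty$ such that $S[\omega^i_{n_i}]\to u$ in $L^1_{\rm loc}$. We also have $\omega^i_{n_i}\to\sigma+\kappa_0u^p$ in the sense of distributions in $\R^N\times(-\infty,1)$. By Proposition~\ref{compact}, $u$ is a solution to problem~\eqref{P} in $\R^N\times[0,1)$.

\medskip\noindent
\underline{Step 4.} Let $T=\infty$. We carry out the construction of Step~3 in $\R^N\times(0,\infty)$, with $\omega_n:=\chi_{B_n\times(0,n)}\,\phi_n*\omega$. The restriction of $S[\omega_n]$ to $\{t<T'\}$ depends only on the restriction of $\omega$ to $\{t<T'\}$. For each $T'\in{\mathbb N}$ we have $\kappa\|\sigma\|_{T'}\le\varepsilon_*$. So, after the scaling \eqref{scale}, Steps~1--3 apply in $\R^N\times(0,T')$. We choose the subsequences by a diagonal argument over $T'$ and obtain a global-in-time solution.
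\end{proof}

\section{Proof of Theorem~\ref{cauchy}}
We use the following known description of capacity inequalities.

\begin{lemma}\label{AH}
Let $\alpha>0$ and $\beta>1$. For a Radon measure $\mu$ on $\R^N$ and a bounded Borel set $E$, put $h_E(x,r):=r^{\alpha-N}\mu(E\cap B(x,r))$. Then the quantities
\begin{gather*}
\Bigl(\sup_K\frac{\mu(K)}{\Bcap_{\alpha,\beta'}(K)}\Bigr)^{\beta-1},\qquad
\sup_E\frac1{\mu(E)}\int_{\R^N}\sup_{0<r<1}h_E(x,r)^\beta\,dx,\\
\sup_E\frac1{\mu(E)}\int_{\R^N}\int_0^1h_E(x,r)^\beta\,\frac{dr}r\,dx
\end{gather*}
are comparable, with constants depending only on $N$, $\alpha$, and $\beta$.
\end{lemma}

For $\alpha\beta'\le N$ this combines the inequalities of Muckenhoupt--Wheeden and Wolff with Maz'ya's trace theorem; see \cite[Section~3.6 and Theorem~7.2.1]{AH}. For $\alpha\beta'>N$, each of the three quantities is comparable to $\sup_x\mu(B(x,1))^{\beta-1}$.

We apply the lemma to $\nu$ with $(\alpha,\beta)=(\theta/p_1,p_1)$ and to $\mu$ with $(\alpha,\beta)=(\theta,p/m)$. For a bounded Borel set $E\subset\R^N$, we write
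$$
e(x,r):=r^{-N}\nu(E\cap B(x,r)),\qquad h(x):=\sup_{0<r<1}r^{\theta-N}\mu(E\cap B(x,r)).
$$
The quantity ${\mathcal C}_T$ is invariant under the scalings \eqref{scale} that fix $\kappa=1$. It changes by a bounded factor when $T$ is doubled. The case $T=\infty$ follows from the estimates for finite $T$, because $\|\sigma\|_\infty=\sup_T\|\sigma\|_T$.

\begin{proof}[Proof of Theorem~\ref{cauchy}~{\rm(1)}]
It suffices to show that ${\mathcal C}_1\le C$ if a solution exists in $\R^N\times[0,2)$. By \eqref{necMorrey} we have
$$
\nu(B(x,r))\le Cr^{N-\frac\theta{p-m}},\qquad\mu(B(x,r))\le Cr^{N-\frac{\theta p}{p-m}},\qquad r\le1 .
$$
Let $\lambda\ge1$ and $r<1$. If $e(x,r)>\lambda$ or $r^{\theta-N}\mu(B(x,r))>\lambda^m$, it follows that $r\le Cr_\lambda$, and hence that
\begin{equation}\label{height}
r^\theta\lambda^{1-m}\le C .
\end{equation}

Let $\omega:=\nu_E\otimes\delta_0=\sigma_{E\times\{0\}}$. If $e(x,r)>\lambda$, then $M\omega(x,t)\ge\lambda$ for $0\le t<r^\theta\lambda^{1-m}$. So \eqref{height} gives
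$$
\lambda^{1-m}\int_0^1\chi_{\{e(x,r)>\lambda\}}r^{\theta-1}\,dr\le C\,|\{t\in[0,1):M\omega(x,t)\ge\lambda\}|,\qquad\lambda\ge1 .
$$
We multiply by $\lambda^{p-1}$ and integrate over $\lambda\ge1$ and $x\in\R^N$. On the set where $e\le2$ we use $e^{p_1}\le Ce$ and Fubini's theorem. By Theorem~\ref{nec},
$$
\int_{\R^N}\int_0^1e(x,r)^{p_1}r^{\theta-1}\,dr\,dx\le C\iint_\Sigma(M\omega)^p\,dx\,dt+C\nu(E)\le C\nu(E).
$$

Now let $\omega:=\sigma_{E\times(0,1)}$ and $1\le\lambda<h(x)^{1/m}$. By \eqref{height} there is $r<1$ such that $\Theta_\lambda\omega((x,t),r)\ge c$ for all $t\in[0,1)$. Hence \eqref{MTheta} shows that $h(x)^{1/m}\le CM\omega(x,t)$ wherever $h(x)>1$. Elsewhere $h^{p/m}\le h$, and
$$
\int_{\R^N}h\,dx\le C\sum_{i\ge0}2^{i(N-\theta)}\int_{\R^N}\mu(E\cap B(x,2^{-i}))\,dx\le C\mu(E).
$$
So Theorem~\ref{nec} gives $\int h^{p/m}\,dx\le C\mu(E)$. By Lemma~\ref{AH} we conclude that ${\mathcal C}_1\le C$.
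\end{proof}

\begin{proof}[Proof of Theorem~\ref{cauchy}~{\rm(2)}]
By Theorem~\ref{suf} it suffices to show that $\|\sigma\|_1$ is small when ${\mathcal C}_1\le\varepsilon$ and $\varepsilon$ is small. Let $Q=E\times I$, where $E$ is a ball and $I\subset[0,1)$. Then $\sigma_Q=\omega_1+\omega_2$, where $\omega_1$ is $\nu_E\otimes\delta_0$ or $0$, and $\omega_2=\mu_E\otimes\chi_I\,dt$. We estimate $M\omega_1$ and $M\omega_2$ separately.

The capacity of a ball of radius $r\ge1/2$ is at most $Cr^N$. So $\Theta_\lambda\omega_i(z,r)\le C\varepsilon/\lambda$ for $r\ge1/2$. Thus, for $\lambda\ge C\varepsilon$, the inequality $M\omega_i(z)>\lambda$ implies that $\Theta_\lambda\omega_i(z,r)>1$ for some $r<1/2$. By \eqref{weak}, the levels $\lambda<C\varepsilon$ contribute at most $C\varepsilon^{p-1}\omega_i(\Sigma)$ to
$$
\iint_\Sigma(M\omega_i)^p\,dx\,dt=p\int_0^\infty\lambda^{p-1}|\{z\in\Sigma:M\omega_i(z)>\lambda\}|\,d\lambda .
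$$

Let $\lambda\ge C\varepsilon$. If $e(x,r)>\lambda$, then $e(x,\cdot)>2^{-N}\lambda$ on $(r,2r)$. Therefore
$$
|\{t\in[0,1):M\omega_1(x,t)>\lambda\}|\le C\lambda^{1-m}\int_0^1\chi_{\{e(x,r)>2^{-N}\lambda\}}r^{\theta-1}\,dr .
$$
If $M\omega_2(x,t)>\lambda$, then
$$
\lambda^m<h(x)\,H(t),\qquad H(t):=\sup_{\tau>0}\tau^{-1}|I\cap(t-\tau,t+\tau)| .
$$
Moreover, $\int_\R H^{p/m}\,dt\le C|I|$, since $p>m$. We integrate in $\lambda$ and apply Lemma~\ref{AH} to obtain
$$
\iint_\Sigma(M\sigma_Q)^p\,dx\,dt\le C\bigl(\varepsilon^{p-1}+\varepsilon^{p_1-1}+\varepsilon^{\frac pm-1}\bigr)\sigma(Q).
$$
Hence $\|\sigma\|_1\le\varepsilon_*$ for small $\varepsilon$, and Theorem~\ref{cauchy} follows.
\end{proof}

\end{document}
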